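\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=16cm, textheight=24cm, marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Very compressed components of Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

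\begin{abstract}
We determine, in large degree $d$ and away from two thresholds, when Iarrobino's locus of very compressed algebras is an irreducible component of $\Hilb_d(\Aff^n)$, $n\geq3$. This happens for a set of degrees of density $(n-3)/(n-1)$. On fourfolds the components obtained are generically nonreduced. We also show that Iarrobino's locus in $\Hilb_{96}(\Aff^3)$ is not a component, which answers questions from~\cite{JelProblems, JelFourfolds}.
\end{abstract}
\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic zero. The Hilbert scheme $\Hilb_d(\Aff^n)$ is smooth and irreducible for $n\leq 2$~\cite{Fogarty}. For $n\geq 3$ and large $d$, Iarrobino~\cite{Iar72} proved that it is reducible: the ideals lying between two consecutive powers of a maximal ideal form a locus too large for the smoothable component. His argument does not tell whether this \emph{very compressed locus} is itself a component.

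The answers known to us concern small socle degrees. The locus is a generically smooth component for the Hilbert function $(1,4,3)$~\cite{IE} and for many functions $(1,n,r)$~\cite{Shafarevich}. It consists of smoothable schemes for $n=3$ and $d\leq 95$~\cite{DJNT}. Jelisiejew~\cite{JelFourfolds} proved that it is a generically nonreduced component for $(1,4,10,s)$ with $6\leq s\leq 9$.

Elementary components are usually certified by a tangent space computation, see~\cite{JelElementary, SatrianoStaal, GGGL}. Such a certificate cannot exist for a generically nonreduced component. In~\cite{JelFourfolds} it is replaced by a Gr\"obner basis computation with the primary obstruction, which was not feasible for $(1,4,10,10)$. In this article we give a method which needs no computer and works in all large socle degrees.

\subsection{Very compressed loci}

Let $S=\kk[x_1,\ldots,x_n]$, let $\mm=(x_1,\ldots,x_n)$ and $N_i=\dim S_i$. Every $d\geq 1$ can be written uniquely as
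\[
d=N_0+\cdots+N_{\delta-1}+s,\qquad 0<s\leq N_\delta .
\]
We put $N=N_\delta$, $v=N-s$ and $\sigma=s/N$. A subspace $K\subseteq S_\delta$ of dimension $v$ gives an ideal $I_K=K+\mm^{\delta+1}$ and a scheme $Z_K=\Spec(S/I_K)$ of degree $d$. The very compressed locus $\LL_{n,d}\subseteq\Hilb_d(\Aff^n)$ consists of the translates of these schemes. It is closed, irreducible and of dimension $vs+n$.

\begin{theorem}\label{thm:main}
Fix $n\geq 3$ and $\eps>0$. For all large enough $d$ the following hold.
\begin{enumerate}
\item If $\min(\sigma,1-\sigma)\leq \frac1{n-1}-\eps$, then $\LL_{n,d}$ is not an irreducible component of $\Hilb_d(\Aff^n)$.
\item If $\min(\sigma,1-\sigma)\geq \frac1{n-1}+\eps$, then $\LL_{n,d}$ is an irreducible component of $\Hilb_d(\Aff^n)$.
\item The component in (2) is generically nonreduced if $n=4$ or if $\sigma(1-\sigma)\leq\frac1n-\eps$.
\end{enumerate}
\end{theorem}

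Consequently, the degrees $d$ for which $\LL_{n,d}$ is a component have density $(n-3)/(n-1)$. For $n=4$ the theorem decides the trichotomy SMOOTH/DEFORMS/NONRED of~\cite[\S1.2]{JelFourfolds} outside a set of degrees of density zero. For one third of the degrees the locus is a generically nonreduced component, and for two thirds it deforms. Since $\frac{1}{n-1}\left(1-\frac1{n-1}\right)<\frac1n$, generically nonreduced components $\LL_{n,d}$ occur with positive density for every $n\geq4$.

One half of part (1) holds in an exact form.

\begin{theorem}\label{thm:96}
If $n\geq 3$ and $(n-1)s<N_{\delta-1}$, then $\LL_{n,d}$ is not an irreducible component. In particular, $\LL_{3,96}$ is not a component.
\end{theorem}

Indeed, for $d=96$ the Hilbert function is $(1,3,6,10,15,21,28,12)$. This case is posed as a problem in~\cite{JelProblems} and in~\cite[\S1.2]{JelFourfolds}. The list~\cite{JelProblems} also asks whether $\LL_{n,d}$ always either is a component or lies in the smoothable component. As $\dim\LL_{3,96}=291>3\cdot 96$, the answer is negative.

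The proof of part (2) has three steps. Suppose that a general $Z_K$ is the limit, under scaling, of a scheme $Z$ outside $\LL_{n,d}$.

First, we bound the dimension of the Hilbert scheme at an arbitrary $[Z_K]$ by $\tau(N-\tau)+o(N^2)$, where $\tau$ measures how $Z_K$ meets a line (Proposition~\ref{prop:dim}). Krull's theorem reduces this to a count of modules on a union of lines.

Second, we add reduced points to $Z$ and degenerate again, to a different very compressed scheme. The bound at this new point forces a matrix attached to the tangent vector of $Z$ to have rank $o(N)$, once $Z$ is suitably translated (Proposition~\ref{prop:small}).

Third, we show that for general $K$ no nonzero tangent vector has this property (Proposition~\ref{prop:rigid}). This turns the asymptotic estimates into an exact statement.

The count in the first step builds a lattice one coordinate at a time, as is customary for affine Springer fibres~\cite{KL}. The deformation behind Theorem~\ref{thm:96} is close to the ray families of~\cite{CJN}. Part (3) follows from part (2) by the tangent count of~\cite{JelFourfolds}.

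\subsection{Open questions and possible generalizations}

We do not decide what happens when $\sigma$ is close to a threshold; for $n=3$ this means $\sigma$ close to $1/2$. We also give no explicit lower bound for $d$, so the case $(1,4,10,10)$ is not covered. For $n\geq5$ and $\sigma(1-\sigma)\geq\frac1n+\eps$ we expect the component to be generically smooth, but we do not prove it.

\section{Preliminaries}

Put $V=S_1$, so that $\Aff^n=V^\vee$. For $0\neq p\in V^\vee$, let $V_p\subseteq V$ be the space of linear forms vanishing at $p$. We write $\LL=\LL_{n,d}$ and $\Gr=\Gr(v,S_\delta)$. Asymptotic notation refers to $\delta\to\infty$ with $n\geq3$ fixed. Note that $N_{\delta\pm1}=N+O(N/\delta)$, $\delta=o(N)$ and $d=o(N^2)$.

\subsection{Bia{\l}ynicki-Birula fibres}

Let $\UU\subseteq\Hilb_d(\Aff^n)$ be the open locus where $S_{<\delta}\to\OO_Z$ is injective and $S_{\leq\delta}\to\OO_Z$ is surjective. It contains $\LL$ and is stable under translations and scaling. For $[Z]\in\UU$ the top degree forms of $I_Z$ make up an ideal $I_K$. This defines a translation invariant morphism $\pi\colon\UU\to\Gr$, and $\lim_{t\to0}tZ=Z_{\pi(Z)}$.

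\begin{lemma}\label{lem:criterion}
The locus $\LL$ is a component if and only if $\pi(\UU\setminus\LL)$ is not dense in $\Gr$.
\end{lemma}
\begin{proof}
If the image is not dense, then $\LL$ contains a nonempty open subset of $\UU$. If it is dense, then the closure of $\UU\setminus\LL$ contains all $[Z_K]$ and their translates.
\end{proof}

For linear maps $\Phi\colon S_\delta\to S_{\delta-1}$, $\Psi\colon S_{\delta+1}\to S_\delta$ and $x\in V$, define
\[
B_x\colon S_\delta\to S_\delta,\qquad B_x(f)=\Psi(xf)-x\Phi(f).
\]
We call $(\Phi,\Psi)$ a \emph{pair} for $K$ if $B_xK\subseteq K$ for all $x$. Its \emph{class} is $(\Phi|_K,\Psi\bmod K)$. The classes are exactly the elements of $\Hom_S(I_K,S/I_K)_{-1}$.

A point $[Z]\in\pi^{-1}(K)$ has a class, determined by
\[
f-\Phi(f)\in I_Z+S_{\leq\delta-2}\quad(f\in K),\qquad g-\Psi(g)\in I_Z+S_{\leq\delta-1}\quad(g\in S_{\delta+1}).
\]
Passing to $tZ$ multiplies $\Phi$ and $\Psi$ by $t$, and the remaining terms by higher powers of $t$. Translating $Z$ by $a\in V^\vee$ adds the derivative $\partial_a$ to $\Phi$ and $\Psi$, so it adds the scalar $a(x)$ to $B_x$.

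\subsection{Two explicit deformations}

\begin{lemma}\label{lem:move}
Let $\varphi\colon I_K\to S$ be a graded $\kk$-linear map of degree $-1$. Suppose that $x\varphi(f)-\varphi(xf)\in\ker\varphi$ for all $x\in V$, $f\in I_K$. Then $\{f-\varphi(f)\mid f\in I_K\}$ is the ideal of a point of $\pi^{-1}(K)$.
\end{lemma}
\begin{proof}
This space contains $\ker\varphi$, and $x(f-\varphi(f))=(xf-\varphi(xf))-(x\varphi(f)-\varphi(xf))$. So it is an ideal, and its top degree forms span $I_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:96}]
Take any $K$, a point $p$ at which $K$ does not vanish, and $x_0\in V$ with $x_0(p)=1$. The condition $V_p\ell\subseteq K$ amounts to $(n-1)s$ linear equations on $\ell\in S_{\delta-1}$, so it has a solution $\ell\neq0$. For $f\in (I_K)_i$ put $\varphi(f)=f(p)x_0^{i-\delta}\ell$. The form
\[
x\varphi(f)-\varphi(xf)=f(p)\,x_0^{i-\delta}\,(x-x(p)x_0)\,\ell
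\]
lies in $I_K$ and vanishes at $p$. Hence Lemma~\ref{lem:move} gives a point $[Z]\in\pi^{-1}(K)$. The map $\varphi|_K$ has rank one, while $\partial_a|_K$ has rank at least $N_{\delta-1}-s\geq2$ for $a\neq0$. So $Z$ is not a translate of $Z_K$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{proposition}\label{prop:upper}
Fix $\eps>0$. If $v\leq(\frac1{n-1}-\eps)N$ and $\delta$ is large, then $\LL$ is not a component.
\end{proposition}
\begin{proof}
Fix $m$ with $N_m\geq(1-\eps)N_{m+1}$ and choose $0\neq g\in S_{\delta-1-m}$. A general $K$ satisfies $K\cap gS_{m+1}=0$. We look for a map $\varphi$ which sends $K$ to $gS_m$ and $S_{\delta+1}$ to $gS_{m+1}$, is zero in higher degrees, and satisfies
\[
\varphi(xf)=x\varphi(f)\quad(x\in V,\ f\in K),\qquad \varphi(gS_{m+2})=0.
\]
There are $vN_m+N_{\delta+1}N_{m+1}$ unknowns and $(nv+N_{m+2})N_{m+1}$ linear equations. The difference is at least $(\eps N-N_{m+2})N_{m+1}>0$, so there is a solution $\varphi\neq0$. Lemma~\ref{lem:move} gives an ideal which contains $\mm^{\delta+2}$. It differs from $I_K$, because $\im\varphi\not\subseteq I_K$. So it lies in $\pi^{-1}(K)\setminus\LL$.
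\end{proof}

\subsection{Lattices on a union of lines}

Let $q_1,\ldots,q_r\in V^\vee$ satisfy $x_1(q_i)=1$, and assume that any three of them are linearly independent. The ring $S$ acts on $E=\kk(\!(t)\!)^r$ through $f\mapsto(f(tq_1),\ldots,f(tq_r))$. A \emph{lattice} is a free $\kk[\![t]\!]$-submodule $\Lambda\subseteq E$ of rank $r$ which is stable under $S$. A \emph{family} of lattices is a constructible set of lattices in a Grassmannian of subspaces of some $t^{-b}\kk[\![t]\!]^r/t^b\kk[\![t]\!]^r$.

Let $\tau_l(\Lambda)$ be the dimension of the space of elements of $E/\Lambda$ which are killed by $V_{q_l}$ and have a representative with $l$-th coordinate zero.

\begin{lemma}\label{lem:lattice}
A family of lattices on which $\tau_l\leq\tau$ for all $l$ has dimension at most $\max_{0\leq m\leq\tau}m(r-m)$.
\end{lemma}
\begin{proof}
Let $E_k\subseteq E$ be the sum of the first $k$ factors. Put $\Lambda_k=\Lambda\cap E_k$ and $T_k=E_k/\Lambda_k$. There are exact sequences
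\[
0\to T_{k-1}\to T_k\to\kk(\!(t)\!)/t^{a_k}\kk[\![t]\!]\to0 .
\]
The module $\Lambda_k$ is generated by $\Lambda_{k-1}$ and an element $(w,t^{a_k})$ with $w\in E_{k-1}$. It is determined by $\Lambda_{k-1}$, $a_k$ and the class $e\in T_{k-1}$ of $w$. Stability under $S$ gives $V_{q_k}e=0$.

For $l>k$ let $u_k(l)\leq\tau$ be the dimension of the subspace of $T_k$ killed by $V_{q_l}$. The exact sequence shows that $u_k(l)-u_{k-1}(l)\in\{0,1\}$. After stratifying the family, we may assume that all $a_k$ and $u_k(l)$ are constant. Put
\[
m_k=\max\{u_i(l)\mid 0\leq i\leq k,\ l>i\}.
\]
Call $k$ a \emph{record} if $m_k=m_{k-1}+1$. Thus $m_k$ is the number of records up to $k$. We bound the number of parameters for $e$ when $\Lambda_{k-1}$ is fixed.

If $k$ is not a record, we use that $e$ lies in a space of dimension $u_{k-1}(k)\leq m_{k-1}$. This is the number of earlier records.

If $k$ is a record, then there is $l>k$ with $u_{k-1}(l)=m_{k-1}$ and $u_k(l)=m_{k-1}+1$. So $V_{q_l}$ kills the class in $T_k$ of some element $(w',t^{a_k-1})$. This means that
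\[
yw'=y(q_k)\,e\quad\text{in }T_{k-1}\text{ for all }y\in V_{q_l}.
\]
Choose $y\in V_{q_l}$ with $y(q_k)=1$, and $z\in V$ which vanishes at $q_k$, $q_l$ and at no other $q_i$. Then $e\in y\ker(z|T_{k-1})$. The determinant of $z$ on $E_{k-1}$ has valuation $k-1$, so this kernel has dimension $k-1$. It contains the subspace killed by $V_{q_l}$, on which $y$ is zero. Hence $e$ lies in a space of dimension at most $k-1-m_{k-1}$. This is the number of earlier non-records.

In the sum of these bounds, each couple formed by a record and a non-record is counted once. So the sum is $m_r(r-m_r)$, and $m_r\leq\tau$.
\end{proof}

\subsection{Dimension at a very compressed point}

For any $K\in\Gr$ and $p\neq0$ put
\[
\tau(K,p)=s+\dim\{\ell\in S_{\delta-1}\mid V_p\ell\subseteq K\},\qquad \tau^*(K,p)=v+\dim (S_{\delta+1}/V_pK).
\]

\begin{proposition}\label{prop:dim}
Let $\tau$ be one of these two numbers and assume that $\tau\leq N/2$. Then
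\[
\dim_{[Z_K]}\Hilb_d(\Aff^n)\leq\tau(N-\tau)+o(N^2),
\]
where the error term depends only on $n$ and $\delta$.
\end{proposition}
\begin{proof}
Fix $0<\eta<1$. Put $\delta'=\lfloor(1+\eta)\delta\rfloor$ and $b=\lfloor\eta\delta/2n\rfloor$. Consider the monomials of degree $\lceil(\delta+1)/b\rceil$ in $x_1^b,\ldots,x_n^b$. For large $\delta$ their number is bounded in terms of $n$ and $\eta$, and they generate an ideal between $\mm^{\delta'}$ and $I_K$. The condition that an ideal contains them is locally given by $O(d)$ equations on the Hilbert scheme. By Krull's theorem, imposing them lowers the dimension at $[Z_K]$ by $o(N^2)$. So it is enough to bound the dimension, near $I_K$, of the locus of ideals $I\supseteq\mm^{\delta'}$.

Take $r=N_{\delta'-1}$ general points $q_1,\ldots,q_r$ as above. Evaluation $S_i\to\kk^r$ is injective for $i\leq\delta'-1$ and surjective for $i\geq\delta'-1$. Let $\Lambda_S\supseteq\Lambda$ be the closures in $E$ of the images of $S$ and $I$. These are lattices and $\Lambda_S/\Lambda=S/I$. In particular, $\Lambda$ determines $I$.

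Suppose that $\tau=\tau(K,p)$, which is the dimension of the subspace of $S/I_K$ killed by $V_p$. By semicontinuity, for $I$ near $I_K$ the subspace of $S/I$ killed by $V_{q_l}$ has dimension at most $\tau$. Hence $\tau_l(\Lambda)\leq\tau+\tau_l(\Lambda_S)$.

We estimate $\tau_l(\Lambda_S)$ degree by degree. Degrees $i\geq\delta'-1$ contribute nothing, and degree $\delta'-2$ contributes at most $r-N_{\delta'-2}=o(N)$. Let $i\leq\delta'-3$ and let $g\in\kk^r$ be such that, for every $y\in V_{q_l}$, the vector $yg$ is the evaluation of a form $F_y\in S_{i+1}$. Then $zF_y=yF_z$ in $S_{i+2}$, so $F_y=yF$ for some $F\in S_i$. Thus $g-F$ is supported on the $l$-th coordinate. So degree $i$ contributes at most one, and nothing if $i<0$. Altogether $\tau_l(\Lambda)\leq\tau+o(N)$.

Suppose now that $\tau=\tau^*(K,p)$. We use the dual lattice $\Lambda^*$ for the standard $\kk(\!(t)\!)$-bilinear form on $E$. Taking residues embeds $E/\Lambda^*$ into the $\kk$-dual of $\Lambda$. The elements counted by $\tau_l(\Lambda^*)$ vanish on $V_{q_l}\Lambda$ and on the vectors of $\Lambda$ supported on the $l$-th coordinate. Hence they vanish on $t^{\delta'+1}\kk[\![t]\!]^r$. By semicontinuity, for $I$ near $I_K$ we get
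\[
\tau_l(\Lambda^*)\leq\dim I/(V_{q_l}I+\mm^{\delta'+1})\leq\tau+\delta'=\tau+o(N).
\]

In both cases Lemma~\ref{lem:lattice} gives the bound $\tau(N-\tau)+O(\eta)N^2+o(N^2)$. Let $\eta\to0$.
\end{proof}

\subsection{Duality and conventions}

From now on, up to \S\ref{sec:proof}, we fix $\eps>0$ and assume that
\begin{equation}\label{eq:range}
s,\,v\geq\left(\tfrac1{n-1}+\eps\right)N .
\end{equation}
All statements are for large $\delta$. Constants $C$ depend only on $n$ and $\eps$. Error terms are uniform in all choices, except that an $o(N)$ in a conclusion may depend on the $o(N)$ in the hypothesis.

We argue in two settings at once. In the \emph{direct setting} we put $(X_{-1},X_0,X_1)=(S_{\delta-1},S_\delta,S_{\delta+1})$. In the \emph{dual setting} we put
\[
(X_{-1},X_0,X_1)=(S_{\delta+1}^\vee,S_\delta^\vee,S_{\delta-1}^\vee),
\]
where $V$ acts by $(x\lambda)(f)=\lambda(xf)$. We then replace $K$ by $K^\perp$, the pair $(\Phi,\Psi)$ by $(\Psi^\vee,\Phi^\vee)$, and $B_x$ by $-B_x^\vee$, and we exchange $s$ with $v$.

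In both settings $M=X_0/K$ has dimension $s$, the map $V\otimes X_0\to X_1$ is surjective, and multiplication by a nonzero linear form has kernel of dimension $o(N)$.

Fix a set $P\subseteq V^\vee$ of $N$ general points. Evaluation identifies $S_\delta$ with $\kk^P$. The evaluation functionals identify $S_\delta^\vee$ with $\kk^P$ as well. So $X_0=\kk^P$ in both settings. We write $e_q$ for the basis vectors, and $\kk^J$ for the span of the $e_q$ with $q\in J\subseteq P$. A dot denotes the pointwise product of functions on $P$. The natural maps
\[
S_{\delta\pm1}\to\kk^P,\qquad \kk^P\to S_{\delta\pm1}^\vee
\]
match the action of $V$ with the pointwise product. Their kernels and cokernels have dimension $o(N)$. A general $K$ is always chosen after $P$.

\subsection{Subspaces of a general $K$}

The lemmas of this subsection hold in both settings. For a subspace $U\subseteq X_0$ and a point $p$, let
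\[
R_p(U)=\Big\{u\in U^\vee\ \Big|\ \sum y_i(p)\,u(f_i)=0\text{ whenever }\sum y_if_i=0,\ y_i\in V,\ f_i\in U\Big\}.
\]
For $U_1\subseteq U$, let $r(U_1,U)$ be the rank of the restriction $R_p(U)\to U_1^\vee$ for general $p$.

\begin{lemma}\label{lem:general}
Let $K$ be general. For all $U\subseteq X_0$ and $U_1\subseteq U\cap K$, with $\kappa=\dim U$, we have
\[
s\dim U_1\leq r(U_1,U)\,N+C\kappa(\kappa+N/\delta).
\]
\end{lemma}
\begin{proof}
Fix $\kappa$, $\alpha=\dim U_1$ and $r=r(U_1,U)$. Choose a basis $f_1,\ldots,f_\kappa$ of $U$ which begins with a basis of $U_1$. Its linear relations form a subspace of $V\otimes\kk^\kappa$, which depends on at most $n^2\kappa^2$ parameters. Fix this subspace, and let $G$ be the quotient of $S^\kappa$ that it defines. The first $\alpha$ generators span a submodule $G'\subseteq G$. It has rank $r$, because $R_p(U)$ is dual to the fibre of $G$ at $p$.

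In the direct setting, $(f_1,\ldots,f_\alpha)$ gives a homomorphism $G'\to S$. It is determined by its values on $r$ independent generators, so it depends on at most $rN$ parameters.

In the dual setting, $(f_1,\ldots,f_\alpha)$ is a functional on $G'_\delta$. Let $\rho$ be the rank of $G$. Some $\kappa-\rho$ of the relations are independent over $S$, and so are $\rho-r$ of the generators of $G/G'$. Therefore
\[
\dim G'_\delta\leq\kappa N-(\kappa-\rho)N_{\delta-1}-(\rho-r)N\leq rN+\kappa(N-N_{\delta-1}).
\]

So in both settings $U_1$ depends on at most $rN+C\kappa(\kappa+N/\delta)$ parameters. The subspaces $K$ containing a given $U_1$ have codimension $s\alpha$ in the Grassmannian, and the claim follows.
\end{proof}

For $A\subseteq X_{-1}$ put $e(A)=\dim\big((VA+K)/K\big)-\dim A$.

\begin{lemma}\label{lem:expansion}
Let $K$ be general. Every subspace $A\subseteq X_{-1}$ satisfies
\[
\dim(VA\cap K)\leq C\Big(\max(e(A),0)+\frac{(\dim A)^2}{N}\Big)+o(N).
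\]
\end{lemma}
\begin{proof}
Put $U=VA$ and $\alpha=\dim(U\cap K)$. The relations $y(x\ell)=x(y\ell)$ show that every $u\in R_p(U)$ has the form $u(x\ell)=x(p)u'(\ell)$ for some $u'\in A^\vee$. Take general $p_1,\ldots,p_{n-1}$ and a nonzero $y\in V$ vanishing at them. The spaces $R_{p_i}(U)$ are then linearly independent and vanish on $yA$. Hence
\[
(n-1)\,r(U\cap K,U)\leq\dim VA-\dim yA\leq\alpha+e(A)+o(N).
\]
Now apply Lemma~\ref{lem:general}, using $\dim U\leq n\dim A$ and $s-N/(n-1)\geq\eps N$.
\end{proof}

Fix an integer $k\geq4C$, where $C\geq1$ is the constant of Lemma~\ref{lem:expansion}. For $W\subseteq V$ of codimension two, let $\bar S=\Sym(V/W)$. Let $H_W$ be the space of all $(g,h)$, where $g\colon\bar S_{k-1}\to X_{-1}$ and $h\colon\bar S_k\to M$ are linear and $xg(w)=h(xw)$ in $M$ for all $x\in V$, $w\in\bar S_{k-1}$.

\begin{lemma}\label{lem:plane}
Let $K$ be general. For all $W$ of codimension two and all $p\neq0$ we have
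\begin{enumerate}
\item $\dim H_W=o(N)$,
\item $\dim\{\ell\in X_{-1}\mid W\ell\subseteq K\}\leq(1-\frac1k)s+o(N)$,
\item $\dim\{\ell\in X_{-1}\mid V_p\ell\subseteq K\}=o(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) it is enough to show that every subspace $F\subseteq H_W$ of dimension at most $N/(4Ck)$ has dimension $o(N)$. Let $A$ be the image of $\bar S_{k-1}\otimes F\to X_{-1}$. Then $\dim A\leq N/(4C)$, and $\bar S_k\otimes F$ maps onto $(VA+K)/K$.

Multiplying a subspace of $\bar S_{k-1}\otimes F$ by $\bar S_1$ increases its dimension by a factor of at least $(k+1)/k$, as one sees by passing to initial monomials. Applied to the kernel of the map to $A$, this gives $e(A)\leq\dim A/k$. On the other hand $WA\subseteq K$, so $\dim(VA\cap K)\geq\dim A-o(N)$. Lemma~\ref{lem:expansion} now reads $\dim A\leq\frac12\dim A+o(N)$. Since $g$ determines $h$, we get $\dim F\leq k\dim A=o(N)$.

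Let $b$ be the dimension of the space in (2). A map $g$ into this space extends to an element of $H_W$ if it satisfies $(k-1)s$ linear conditions. So $kb-(k-1)s\leq\dim H_W$.

For (3), choose $W\subseteq V_p$. Each such $\ell$ gives an element of $H_W$ with $g(w)=w(p)\ell$.
\end{proof}

\subsection{Negative tangents at a general point}

For a pair $(\Phi,\Psi)$, in either setting, put
\[
K^+=\{f\in X_0\mid\text{there is }\ell\in X_{-1}\text{ with }\Psi(xf)-x\ell\in K\text{ for all }x\in V\}.
\]
This space contains $K$.

\begin{proposition}\label{prop:rigid}
Let $K$ be general. If $K^+$ has codimension $o(N)$ in one of the two settings, then the class of $(\Phi,\Psi)$ is zero.
\end{proposition}
\begin{proof}
\emph{Step 1: we make the ranks of the $B_x$ small.} Change $\Phi$ on a complement of $K$ so that $B_xK^+\subseteq K$ for all $x$. Let $\mathcal{N}$ be the kernel of $V\otimes K^+\to X_1$. It has dimension at most $(n-1)N+o(N)$. Consider the map
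\[
\partial\colon\mathcal{N}\to K,\qquad\sum y_i\otimes f_i\mapsto\sum y_i\Phi(f_i)=-\sum B_{y_i}f_i .
\]
We claim that it has rank $o(N)$.

Fix $b$ and split $P$ into $b$ parts $J_i$ of nearly equal size. Put $F_i=K^+\cap\kk^{J_i}$ and $A_i=\Phi(F_i)$. Both $F_i$ and $VF_i$ have dimension $|J_i|+o(N)$. The map $\Psi$ induces a surjection $VF_i\to(VA_i+K)/K$ which kills $V\ker(\Phi|F_i)$. Thus $e(A_i)\leq o(N)$, and Lemma~\ref{lem:expansion} gives $\dim(VA_i\cap K)\leq CN/b^2+o(N)$.

The kernel of $V\otimes F_i\to X_1$ has dimension $(n-1)|J_i|+o(N)$, and $\partial$ maps it into $VA_i\cap K$. These kernels are independent, so their sum has codimension $o(N)$ in $\mathcal{N}$. Hence $\partial$ has rank at most $CN/b+o(N)$. As $b$ is arbitrary, the claim follows.

Let $U_1=\im\partial$. The rule $xf\mapsto x\Phi(f)$ defines a map $VK^+\to X_0/U_1$ which agrees with $\Psi$ modulo $K$. So we can change $\Psi$, keeping the class, to get $B_xK^+\subseteq U_1$ for all $x$.

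\emph{Step 2: a minimal representative.} We have found a pair in the given class and subspaces
\[
U_1\subseteq K\subseteq K'\quad\text{with}\quad B_xK'\subseteq U_1\text{ for all }x,
\]
such that $\alpha=\dim U_1$ and $\beta=N-\dim K'$ are $o(N)$. Taking annihilators transfers such data between the two settings, so from now on we use the direct one. Choose the data with $\alpha+\beta$ minimal, and put $L_1=(K')^\perp$. The last paragraph of Step 1, applied to $K'$ and dually to $U_1^\perp$, shows the following.
\begin{enumerate}
\item[(a)] $U_1$ consists of the sums $\sum B_{y_i}f_i$ with $f_i\in K'$ and $\sum y_if_i=0$.
\item[(b)] $L_1$ consists of the sums $\sum B_{y_i}^\vee\lambda_i$ with $\lambda_i\in U_1^\perp$ and $\sum y_i\lambda_i=0$.
\end{enumerate}
If $\alpha+\beta=0$, then all $B_x$ vanish and $y\Phi(xf)=x\Phi(yf)$ for $f\in S_{\delta-1}$. The rational function $\Phi(g)/g$ is then the same for all monomials $g\in S_\delta$. Taking $g=x_1^\delta$ and $g=x_2^\delta$, we see that it is a polynomial of degree $-1$. So $\Phi=0$ and $\Psi=0$.

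Assume that $\alpha+\beta>0$. Put
\[
U=U_1+\sum_x\im B_x\subseteq S_\delta,\qquad L=L_1+\sum_x\im B_x^\vee\subseteq S_\delta^\vee .
\]
Both spaces have dimension at most $n(\alpha+\beta)$. We will prove that
\begin{equation}\label{eq:key}
(n-1)\big(r(U_1,U)+r(L_1,L)\big)\leq(\alpha+\beta)(1+O(1/\delta)).
\end{equation}
Lemma~\ref{lem:general}, used once in each setting, then gives $s\alpha+v\beta\leq(\alpha+\beta)\big(\frac{N}{n-1}+o(N)\big)$. This contradicts~\eqref{eq:range}.

\emph{Step 3: an identity.} We view $B_x$ as an element of $U\otimes L$. So $uB_x\in L$ for $u\in U^\vee$, and $B_xl\in U$ for $l\in L^\vee$. If $u|_{U_1}=0$, then $uB_x\in L_1$. If $l|_{L_1}=0$, then $B_xl\in U_1$.

Consider the map $x\circ B_y\circ z=x\circ\Psi\circ yz-xy\circ\Phi\circ z$ from $S_{\delta-1}$ to $S_{\delta+1}$. Its alternating sum over the permutations of $x,y,z\in V$ is zero. This is an identity in $VU\otimes VL$. Any $u\in R_p(U)$ gives a functional $xf\mapsto x(p)u(f)$ on $VU$, and any $l\in R_q(L)$ similarly gives a functional on $VL$.

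Applying the first functional, we get $z(uB_y)=y(uB_z)$ for $y,z\in V_p$. Applying the second, we get $z(B_yl)=y(B_zl)$ for $y,z\in V_q$. By exactness of the Koszul complex, for all $x\in V$ we have
\begin{align}
uB_x&=x\psi-x(p)\phi &&\text{for some }\psi\in S_{\delta+1}^\vee,\ \phi\in S_\delta^\vee,\label{eq:row}\\
B_xl&=x\phi'-x(q)\psi' &&\text{for some }\phi'\in S_{\delta-1},\ \psi'\in S_\delta.\label{eq:col}
\end{align}
Here $\psi$ may be changed by any multiple of the evaluation at $p$. Applying both functionals, we get
\begin{equation}\label{eq:orth}
uB_yl=0\quad\text{if }p,q\text{ are linearly independent and }y(p)=y(q)=0.
\end{equation}

\emph{Step 4: proof of~\eqref{eq:key}.} Choose a general $y\in V$, and general points $p_1,\ldots,p_{n-1},q_1,\ldots,q_{n-1}$ of the hyperplane $y=0$. Put
\[
\mathcal{R}=\bigoplus_iR_{p_i}(U),\qquad\mathcal{C}=\bigoplus_iR_{q_i}(L).
\]
For elements $(u_i)$ and $(l_i)$ of these spaces write $u=\sum u_i$ and $l=\sum l_i$.

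Let $a_1$ be the rank of the map $\mathcal{R}\to U_1^\vee$, $(u_i)\mapsto u|_{U_1}$. On its kernel, $(u_i)\mapsto uB_y$ takes values in $L_1$; let $a_2$ be the rank of this second map. In the same way, let $b_1$ be the rank of $\mathcal{C}\to L_1^\vee$, and let $b_2$ be the rank of $(l_i)\mapsto B_yl\in U_1$ on its kernel. By~\eqref{eq:orth},
\begin{equation}\label{eq:ab}
a_1+b_2\leq\alpha,\qquad a_2+b_1\leq\beta .
\end{equation}

Suppose that $l|_{L_1}=0$ and $B_yl=0$. Write~\eqref{eq:col} for each $l_i$. Then $y\sum\phi'_i=0$, so $\sum\phi_i'=0$. Hence $\sum x(q_i)\psi'_i=-B_xl\in U_1$ for all $x$, and each $\psi_i'$ lies in $U_1$. For $\lambda\in U_1^\perp$ we obtain $l_i(B_x^\vee\lambda)=(x\lambda)(\phi'_i)$. By (b), each $l_i$ vanishes on $L_1$. Thus
\begin{equation}\label{eq:b}
(n-1)\,r(L_1,L)\leq b_1+b_2 .
\end{equation}

Suppose next that $u|_{U_1}=0$ and $uB_y=0$. Write~\eqref{eq:row} for each $u_i$ and put $\psi=\sum\psi_i$, so that $y\psi=0$. Choose $z_1,\ldots,z_{n-1}\in V$ dual to $p_1,\ldots,p_{n-1}$. For $g\neq h$ and any $i$, one of $z_g,z_h$ vanishes at $p_i$. So $z_gz_h\psi\in VL\cap\ker y$.

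We recall a standard fact. If $D,D'$ are subspaces of an irreducible representation $E$ of $\mathrm{GL}(V)$, then $\dim(D\cap\gamma D')\leq\dim D\dim D'/\dim E$ for general $\gamma$. Indeed, the left side is a supermodular function of $D$. So the subspaces maximizing its ratio to $\dim D$ are closed under sums, and the largest one is invariant, hence equal to $E$. For $E=S_{\delta-1}^\vee$ this gives $\dim(VL\cap\ker y)=O((\alpha+\beta)/\delta)$.

So after imposing $O((\alpha+\beta)/\delta)$ further linear conditions on $(u_i)$, the functional $\psi$ is killed by $y$ and by all $z_gz_h$ with $g\neq h$. It is then a combination of the evaluations at the $p_i$, and we can adjust the $\psi_i$ to get $\psi=0$. As before, $\sum x(p_i)\phi_i=-uB_x\in L_1$ for all $x$, so each $\phi_i$ lies in $L_1$. For $f\in K'$ we obtain $u_i(B_xf)=\psi_i(xf)$. By (a), each $u_i$ vanishes on $U_1$. Thus
\[
(n-1)\,r(U_1,U)\leq a_1+a_2+O((\alpha+\beta)/\delta).
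\]
Together with~\eqref{eq:ab} and~\eqref{eq:b}, this proves~\eqref{eq:key}.
\end{proof}

\begin{corollary}\label{cor:zero}
Let $K$ be general. If $[Z]\in\pi^{-1}(K)$ has class zero, then $Z=Z_K$.
\end{corollary}
\begin{proof}
A pair with $B_xK=0$ for all $x$ has $K^+=X_0$ in the dual setting, so its class is zero. Taking $\Phi=0$ and any $\Psi$ vanishing on $VK$, we see that $VK=S_{\delta+1}$. It is therefore enough to show that $K\subseteq I_Z$.

For $f\in K$, let $f-\sum_{i\geq1}\varphi_i(f)$, with $\varphi_i(f)\in S_{\delta-i}$, be the element of $I_Z$ with top form $f$. Suppose that some $\varphi_i$ is nonzero and take the least such $i$. As $I_Z\cap S_{<\delta}=0$, every relation $\sum y_hf_h=0$ with $y_h\in V$, $f_h\in K$ gives $\sum y_h\varphi_i(f_h)=0$. Hence there is a pair with $\Phi|_K=x_1^{i-1}\varphi_i\neq0$ and $B_xK=0$. This is a contradiction.
\end{proof}

\subsection{Adding points}

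In this subsection $Y\subseteq\UU$ is an irreducible locally closed subset which dominates $\Gr$. Thus $\dim Y\geq vs$. Let $[Z]\in Y$ be general, let $K=\pi(Z)$, and let $(\Phi,\Psi)$ represent the class of $Z$. We use the direct setting if $s\leq N/2$, and the dual setting otherwise. Our aim is the following.

\begin{proposition}\label{prop:small}
After a translation of $Z$, the space $K^+$ has codimension $o(N)$.
\end{proposition}

Put $j=\lfloor\eps N/n\rfloor$ and let $p$ be a general point. Define
\[
Q_p=\Hom(V_p,M)\big/\{y\mapsto y\cdot\ell\mid\ell\in\kk^P\},\qquad \theta_p\colon X_0\to Q_p,\quad\theta_p(f)=\big(y\mapsto\Psi(yf)\big).
\]
Since $(\Phi,\Psi)$ is a pair, $\theta_p|_K$ has rank $o(N)$. For $q\in P$, let $D_q\subseteq Q_p$ be the image of $V_p^\vee\otimes e_q$. Put $D_J=\sum_{q\in J}D_q$.

\begin{lemma}\label{lem:points}
Let $J\subseteq P$ with $|J|\leq nj$. Then $K\cap\kk^J=0$, and every $\ell\in\kk^P$ with $V_p\cdot\ell\subseteq K+\kk^J$ lies in $\kk^J$. The spaces $D_q$, $q\in J$, are linearly independent and have dimension $n-2$.
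\end{lemma}
\begin{proof}
The first claim holds because $|J|\leq s$. The image of $K$ in $\kk^{P\setminus J}$ is a general subspace of codimension $s'=s-|J|\geq N/(n-1)$. Let $\ell\in\kk^{P\setminus J}$ have support of size $i>0$. Then $V_p\cdot\ell$ has dimension $\min(i,n-1)$, so containing it is a condition of codimension $\min(i,n-1)s'\geq i$. Up to scaling, such $\ell$ depend on $i-1$ parameters. This proves the second claim.

Now suppose that $\sum_{q\in J}c_q\otimes e_q$ is zero in $Q_p$, where $c_q\in V_p^\vee$. By the first two claims, each $c_q$ is a multiple of $q|_{V_p}$. The converse is clear, and the last claim follows.
\end{proof}

The next lemma is the only place where we use the dimension of $Y$.

\begin{lemma}\label{lem:adding}
For every $J\subseteq P$ with $|J|=j$, the map $\kk^J\to Q_p/D_J$ induced by $\theta_p$ has rank $o(N)$.
\end{lemma}
\begin{proof}
In this proof $K$, $s$, $v$, $\Phi$, $\Psi$ have their original meaning.

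Suppose that $s\leq N/2$. Put $P'=P\setminus J$ and $Z_t=tZ\sqcup P'$, with $Z_0=Z_K\sqcup P'$. These schemes have degree $N_0+\cdots+N_\delta+(s-j)$. Since $K\cap\kk^J=0$, the scheme $Z_0$ lies in the open set $\UU$ for this degree. So does $Z_t$ for general $t$; let $K_t=\pi(Z_t)\subseteq S_{\delta+1}$.

Varying $Z$ in $Y$ shows that $[Z_t]$ lies on a component of dimension at least $vs$. This component is stable under scaling, so it contains $[Z_{K_t}]$. For $g\geq0$ we have $(s-g)(v+g)\leq vs-g^2$. Hence Proposition~\ref{prop:dim} gives $\tau(K_t,p)\geq s-o(N)$, that is,
\[
\dim\{h\in S_\delta\mid V_ph\subseteq K_t\}\geq j-o(N).
\]
The form $yh$ lies in $K_t$ if and only if some element of $I_{tZ}\cap S_{\leq\delta+1}$ with degree $\delta+1$ part $yh$ vanishes on $P'$. This means that for some $f_y\in K$
\[
yh-t\Psi(yh)+f_y-t\Phi(f_y)+O(t^2)=0\quad\text{on }P'.
\]
Let $y$ run through a basis of $V_p$. Substitute $h=u+t\ell$ and $f_y=tf'_y$, with $u\in\kk^J$ and $\ell\in\kk^{P'}$, and divide by $t$. We get a linear system in $u$, $\ell$, $f'_y$ whose coefficients are polynomials in $t$. At $t=0$ it reads
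\[
y\cdot\ell-\Psi(yu)+f_y'\in\kk^J .
\]
By semicontinuity, its solution space has dimension at least $j-o(N)$. By Lemma~\ref{lem:points} a solution is determined by $u$, and $\theta_p(u)\in D_J$. This proves the claim.

Suppose now that $s>N/2$. Put $Z_t=tZ\sqcup J$. As $K\to\kk^J$ is surjective, $Z_0$ and a general $Z_t$ lie in the open set $\UU$ for degree $d+j$. The space $K_t=\pi(Z_t)\subseteq S_\delta$ has dimension $v-j$, and
\[
K_t^\perp=K^\perp+\{a-t\Phi^\vee(a)+O(t^2)\mid a\in\kk^J\}.
\]
As above, Proposition~\ref{prop:dim} gives $\tau^*(K_t,p)\geq v-o(N)$. So the functionals $\lambda\in\kk^P\subseteq S_{\delta+1}^\vee$ with $V_p\lambda\subseteq K_t^\perp$ form a space of dimension at least $j-o(N)$. They are the solutions of
\[
y\cdot\lambda-a_y+t\Phi^\vee(a_y)+O(t^2)\in K^\perp,\qquad a_y\in\kk^J.
\]
Substitute $\lambda=u+t\ell$ and $a_y=y\cdot u+ta'_y$, with $u,a_y'\in\kk^J$ and $\ell\in\kk^{P\setminus J}$, and divide by $t$. At $t=0$ the system reads $y\cdot\ell-a_y'+\Phi^\vee(yu)\in K^\perp$. We conclude as before, now in the dual setting.
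\end{proof}

A function $c\colon P\to V_p^\vee$ defines a \emph{diagonal} map $\Delta_c\colon X_0\to Q_p$ by $e_q\mapsto c(q)\otimes e_q$. Equivalently, $\Delta_c(f)=(y\mapsto c_y\cdot f)$, where $c_y(q)=c(q)(y)$.

\begin{lemma}\label{lem:diagonal}
There is a function $c$ such that $\theta_p-\Delta_c$ has rank $o(N)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:points}, a subspace of $Q_p$ of dimension $b<nj$ meets at most $b$ of the $D_q$ nontrivially. Put $D_q'=D_q+\kk\,\theta_p(e_q)$. Let $J_0$ be maximal among the sets of size at most $j$ for which $T=\sum_{q\in J_0}D'_q$ has dimension $(n-1)|J_0|$.

Enlarge $J_0$ to a set $J$ of size $j$, each time adding a point $q$ such that $D_q$ meets the sum of the previous $D'_{q'}$ trivially. Then $\dim\sum_{q\in J}D'_q\geq\dim D_J+|J_0|$. By Lemma~\ref{lem:adding} we get $|J_0|=o(N)$, and so $\dim T=o(N)$.

All but $o(N)$ points $q$ satisfy $D_q\cap T=0$. For these points, maximality of $J_0$ gives $\theta_p(e_q)\in D_q+T$. We choose $c(q)$ accordingly.
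\end{proof}

\begin{lemma}\label{lem:scalar}
The function in Lemma~\ref{lem:diagonal} can be taken constant.
\end{lemma}
\begin{proof}
The map $\Delta_c$ vanishes on a subspace $F\subseteq K$ of dimension $v-o(N)$. So there is a linear map $\ell\colon F\to\kk^P$ such that $c_y\cdot f+y\cdot\ell(f)\in K$ for all $f\in F$ and $y\in V_p$.

Let $m=\lceil2n/\eps\rceil$. Consider all data consisting of an arbitrary function $c$ and vectors $f_i,\ell_i\in\kk^P$ for $1\leq i\leq m$. Let $T_i$ be the span of the vectors $f_h$ and $c_y\cdot f_h+y\cdot\ell_h$ for $h\leq i$ and $y\in V_p$. Put $w_i=\dim T_i/T_{i-1}\leq n$. We count the data for which $T_m\subseteq K$ and all $w_i\geq2$.

The function $c$ depends on $(n-1)N$ parameters. The $i$-th step imposes $w_is$ conditions on $K$. If $w_i=n$, it has $2N$ parameters. If $w_i<n$, then either $f_i\in T_{i-1}$, or $c_y\cdot f_i+y\cdot\ell_i\in T_{i-1}+\kk f_i$ for some $y\neq0$. As $y$ vanishes at fewer than $n$ points of $P$, such a step has $N+O(1)$ parameters. By~\eqref{eq:range}, both $2N-ns$ and $N-2s$ are at most $v-\eps N$. So for general $K$ our data form a set of dimension at most
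\[
nN+m(v-\eps N)\leq m(v-\eps N/2)<m\dim F .
\]

Return to our $c$ and take $\ell_i=\ell(f_i)$. By the count, there are $i$ and $f_1,\ldots,f_{i-1}\in F$ such that $w_i\leq1$ for general $f_i\in F$. Thus a general $f\in F$ satisfies
\[
(c_y-a(y))\cdot f+y\cdot\ell(f)\in T_{i-1}\quad\text{for all }y\in V_p,
\]
where $a\in V_p^\vee$ may depend on $f$. For fixed $a$ this condition is linear in $f$. Since $V_p^\vee$ and $T_{i-1}$ have bounded dimension, there is one $a$ for which the left side is zero on a subspace of $F$ of bounded codimension.

This subspace lies in $\kk^{P_a}$, where $P_a$ is the set of $q$ such that $c(q)-a$ is a multiple of $q|_{V_p}$. As $K$ is general, $\dim(K\cap\kk^{P_a})=\max(0,|P_a|-s)$. Hence $|P_a|=N-o(N)$. The maps $\Delta_c$ and $\Delta_a$ agree on $\kk^{P_a}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
For any $p\neq0$ and $a\in V_p^\vee$ put
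\[
\Sigma(p,a)=\{(f,\ell)\in X_0\oplus X_{-1}\mid B_yf-a(y)f-y\ell\in K\text{ for all }y\in V_p\}.
\]
Define $\Sigma_\infty(p,a)$ in the same way, but without the term $B_yf$. For $a\neq0$, Lemma~\ref{lem:plane}(2) with $W=\ker a$ gives
\begin{equation}\label{eq:infty}
\dim\Sigma_\infty(p,a)\leq N-s/k+o(N).
\end{equation}

By Lemma~\ref{lem:scalar} there is $\gamma=o(N)$ such that, for general $p$, we have $\dim\Sigma(p,a)\geq N-\gamma$ for some $a$. The spaces $V_p^\vee=V^\vee/\kk p$ are the fibres of the bundle $T_{\mathbb{P}^{n-1}}(-1)$. Let $\Gamma$ be the closed subset of its total space where $\dim\Sigma(p,a)\geq N-\gamma$. It dominates $\mathbb{P}^{n-1}$.

By semicontinuity and~\eqref{eq:infty}, the closure of $\Gamma$ in the projective completion of the bundle has no points at infinity. So $\Gamma$ is projective. For $(p,a)\in\Gamma$, the image of $\Sigma(p,a)$ in $X_0$ has codimension $o(N)$, by Lemma~\ref{lem:plane}(3). If also $(p,a')\in\Gamma$, then subtracting gives $\dim\Sigma_\infty(p,a-a')\geq N-o(N)$, so $a=a'$.

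Thus $\Gamma\to\mathbb{P}^{n-1}$ is projective and bijective. In characteristic zero this makes the reduced scheme $\Gamma$ a section of the bundle. Every section comes from a vector $a\in V^\vee$. After translating $Z$ we may assume that $a=0$.

Choose vectors $p_0,\ldots,p_k$ representing distinct points of a line in $\mathbb{P}^{n-1}$, and let $W\subseteq V$ be the forms vanishing on this line. There are a subspace $F\subseteq X_0$ of codimension $o(N)$ and linear maps $\ell_i\colon F\to X_{-1}$, $m_i\colon F\to M$ such that
\[
\Psi(xf)=x\ell_i(f)+x(p_i)\,m_i(f)\quad\text{in }M,\text{ for all }x\in V,\ f\in F,\ 0\leq i\leq k.
\]
Choose nonzero scalars $\mu_i$ with $\sum\mu_iw(p_i)=0$ for all $w\in\bar S_{k-1}$. For $f\in F$, the formulas
\[
g(w)=-\sum\mu_iw(p_i)\,\ell_i(f),\qquad h(w)=\sum\mu_iw(p_i)\,m_i(f)
\]
define an element of $H_W$. By Lemma~\ref{lem:plane}(1), it is zero for $f$ in a subspace of codimension $o(N)$. Evaluation at the $p_i$ identifies $\bar S_k$ with $\kk^{k+1}$. So for such $f$ all $m_i(f)$ vanish, and $f\in K^+$.
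\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $N_{\delta-1}/N\to1$, part (1) follows from Theorem~\ref{thm:96} and Proposition~\ref{prop:upper}.

In part (2) the inequalities~\eqref{eq:range} hold. Suppose that $\LL$ is not a component. By Lemma~\ref{lem:criterion}, some irreducible locally closed $Y\subseteq\UU\setminus\LL$ dominates $\Gr$. Let $[Z]\in Y$ be general and $K=\pi(Z)$. By Propositions~\ref{prop:small} and~\ref{prop:rigid}, a translate of $Z$ has class zero. By Corollary~\ref{cor:zero} this translate is $Z_K$. So $[Z]\in\LL$, a contradiction.

For part (3), consider the tangent space $\Hom_S(I_K,S/I_K)$ at any $[Z_K]$. Its degree zero part has dimension $vs$. Counting the unknowns and the equations in the definition of a class, we see that its degree $-1$ part has dimension at least
\[
\chi=vN_{\delta-1}+sN_{\delta+1}-nvs .
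\]
If $\chi>n$, then the tangent space has dimension greater than $\dim\LL$ at every point of $\LL$. The component then has no smooth point, so it is generically nonreduced.

We have $\chi=(1-n\sigma(1-\sigma)+o(1))N^2$, which settles the case $\sigma(1-\sigma)\leq\frac1n-\eps$. For $n=4$ we have $N_i=\binom{i+3}{3}$, and the Cauchy--Schwarz inequality gives
\[
\frac{\chi}{vs}=\frac{N_{\delta-1}}{s}+\frac{N_{\delta+1}}{v}-4\geq\frac{\big(\sqrt{N_{\delta-1}}+\sqrt{N_{\delta+1}}\big)^2}{N}-4=\frac{3}{\delta^2}+O(\delta^{-3}).
\]
As $vs$ has order $\delta^6$, we get $\chi>4$ for large $d$.
\end{proof}

\end{document}
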